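# Vertex algebras for extended affine Lie algebras of maximal type in every nullity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Tan and Yu described the restricted modules, and the integrable restricted modules, of certain nullity 2 extended affine Lie algebras as equivariant φ-coordinated quasi modules for vertex algebras. We prove such a correspondence for every extended affine Lie algebra of maximal type, with no restriction on the nullity or the affine cocycle. The main new ingredient is a locality theorem for affine cocycles. We also classify the affine cocycles in nullity 2, which disproves a conjecture of Chen, Tan and Yu.

## 1. Known results and what is new

An extended affine Lie algebra (EALA) is of *maximal type* if its core is centrally closed [BGK]. Chen, Tan and Yu [CTY] treat the nullity 2 EALAs of maximal type whose affine cocycle is zero. They identify the restricted modules of level $\ell$ with the equivariant φ-coordinated quasi modules of a vertex algebra, and the integrable ones with the modules of a quotient. Their quantum torus case builds on [CLiTW].

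They also indicate an extension to a one-parameter family of cocycles $\tau_a$, treated in the untwisted case in [CLT]. At the end of their §5 they conjecture that every affine cocycle in nullity 2 is some $\tau_a$. This would make their list of algebras complete up to isomorphism.

In higher nullity, Billig [B] and Billig–Lau [BL] construct particular irreducible modules from vertex algebras, and [KLTW] uses multivariable "toroidal vertex algebras". Chen, Liao, Tan and Wang [CLTW1, CLTW2] prove general correspondence theorems for Lie algebras that come with a suitable presentation by quasi-local fields. As far as I know, such a presentation has not been established for general EALAs of maximal type.

This paper makes three advances.

1. The correspondence holds in **every nullity**, including for all quantum tori (Theorem A).
2. It holds for **every affine cocycle**, so it covers all EALAs of maximal type up to isomorphism (Theorems A and B). For some cocycles one requires at most $2n-2$ central zero modes to vanish, where $n$ is the nullity.
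3. The conjecture of [CTY] is **false**, even modulo coboundaries. There is exactly one further independent class (Theorem C), and it gives algebras missing from their list (Corollary D).

## 2. Setting and statements

### 2.1 The structure of EALAs

We work over $\mathbb C$. By Neher's structure theorem [N], an EALA of nullity $n$ has the form $E=L\oplus D^{\mathrm{gr}*}\oplus D$.

Here $L$ is a centreless Lie torus, graded by $\Lambda\cong\mathbb Z^n$, with a graded invariant form $(\cdot|\cdot)$. Its centroid is the group algebra $\bigoplus_{a\in\Gamma}\mathbb Ct^a$ of a subgroup $\Gamma\subset\Lambda$. Put $\mathfrak t=\mathrm{Hom}(\Lambda,\mathbb C)$. Then $D$ is a graded subalgebra of
$$S=\bigoplus_{a\in\Gamma}S_a,\qquad S_a=\{t^au: u\in\mathfrak t,\ u(a)=0\},$$
whose bracket is $[t^au,t^bv]_S=t^{a+b}(u(b)v-v(a)u)$.

The core $L\oplus D^{\mathrm{gr}*}$ is perfect and is generated by the nonisotropic root spaces, which are one-dimensional. All root spaces are finite-dimensional.

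The choice $D=S$ is always allowed, and its core is a perfect central extension of $L\oplus D^{\mathrm{gr}*}$. Hence **maximal type forces $D=S$**. From now on $E$ has maximal type, and we identify $\Lambda$ with the lattice generated by the isotropic roots.

Write $K=S^{\mathrm{gr}*}=\bigoplus_{a\in\Gamma}t^a(\Lambda_{\mathbb C}/\mathbb Ca)$, with pairing $\langle t^a\xi,t^{-a}u\rangle=u(\xi)$. Then $E=L\oplus K\oplus S$, and $K$ centralizes the core. For $x\in L^\lambda$, $y\in L^{a-\lambda}$ and $X,Y\in S$,
$$
\begin{aligned}
[x,y]&=[x,y]_L+(t^{-a}x|y)\,t^a\lambda,& [t^bu,x]&=u(\lambda)t^bx,\\
[t^bu,t^{b'}\xi]&=t^{b+b'}(u(b')\xi+u(\xi)b),& [X,Y]&=[X,Y]_S+\tau(X,Y).
\end{aligned}\tag{1}
$$
The central term of $[x,y]$ is absent if $a\notin\Gamma$.

The map $\tau:S\times S\to K$ is an *affine cocycle*. Equivalently, $c(x,y,z)=\langle\tau(x,y),z\rangle$ is alternating, has degree zero, vanishes when an argument lies in $S_0=\mathfrak t$, and satisfies
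$$\sum_{\rm cyc}c([x,y_1],y_2,y_3)=\sum_{\rm cyc}c(x,[y_1,y_2],y_3).\tag{2}$$
The sums are over cyclic permutations of $y_1,y_2,y_3$. Thus affine cocycles are the degree zero 3-cocycles of the subalgebra $S'=\bigoplus_{a\ne0}S_a$. The standard example [RM, BGK] is
$$\tau_{\rm st}(t^au,t^bv)=u(b)v(a)\,t^{a+b}a .$$

For a degree zero alternating 2-form $f$ on $S'$, put $\delta f(x,y,z)=\sum_{\rm cyc}f([x,y],z)$. The substitution $X\mapsto X+f(X,\cdot)$ on $S'$ replaces $c$ by $c-\delta f$. So we may change $c$ by a coboundary without changing $E$ or its root spaces.

We use one consequence of the classification of Lie tori (see [ABFP, CNP]). If $\Lambda/\Gamma$ is infinite, then $L=\mathfrak{sl}_N(Q)$ for some $N\ge2$ and some quantum torus $Q=\bigoplus_{\lambda\in\Lambda}\mathbb Ct^\lambda$. In this case the centroid is the centre of $Q$, and $(x|y)$ is a fixed multiple of the constant term of $\mathrm{tr}(xy)$.

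### 2.2 The module categories

Choose $e\in\Lambda$ and a surjection $\theta:\Lambda\to\mathbb Z$ as follows.

- If $\Lambda/\Gamma$ is finite, take any decomposition $\Gamma=\mathbb Ze\oplus\Gamma'$, and take $\theta$ with $\theta(\Gamma')=0$ and $T:=\theta(e)>0$.
- If $\Lambda/\Gamma$ is infinite, take any $\theta$ with $\theta(\Gamma)=0$, and any $e$ with $\theta(e)=1$.

An $E$-module $W$ is *restricted* if, for every root $\alpha$ and every $w\in W$, we have $E_{\alpha+ke}w=0$ for $k\gg0$. It has *level* $\ell$ if the central element $e\in K_0=\Lambda_{\mathbb C}$ acts as $\ell$. It is *integrable* if all nonisotropic root vectors act locally nilpotently. These definitions extend those of [CTY].

Let a subgroup $G\subset\mathbb C^*$ act on a vertex algebra $V$ by automorphisms, with the inclusion as its character. An *equivariant φ-coordinated quasi module*, in the sense of Li (see [L2, CTY]), is a space $W$ with a linear map $Y_W(\cdot,z):V\to\mathrm{Hom}(W,W((z)))$ satisfying two conditions.

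- $Y_W(\mathbf 1,z)=1$, and $Y_W(gv,z)=Y_W(v,gz)$ for $g\in G$.
- For $u,v\in V$ there is a nonzero polynomial $f$, with roots in $G$, such that $f(z_1/z)Y_W(u,z_1)Y_W(v,z)\in\mathrm{Hom}(W,W((z_1,z)))$ and
$$f(e^{z_0})Y_W(Y(u,z_0)v,z)=\big(f(z_1/z)Y_W(u,z_1)Y_W(v,z)\big)\big|_{z_1=ze^{z_0}}.\tag{3}$$

Let $o(v)$ denote the constant term of $Y_W(v,z)$.

As in [CTY], the modules also carry compatible derivations. Suppose that a Lie algebra $\mathfrak p$ acts on $V$ by derivations commuting with $G$, and fix a bilinear map $\sigma:\mathfrak p\times\mathfrak p\to V$. A *$(V,G,\mathfrak p)$-module* is a module as above with a linear map $\rho:\mathfrak p\to\mathrm{End}\,W$ such that
$$[\rho(X),Y_W(v,z)]=Y_W(Xv,z),\qquad[\rho(X),\rho(X')]=\rho([X,X'])+o(\sigma(X,X')).\tag{4}$$

### 2.3 Results

**Theorem A.** *Let $E$ be any EALA of maximal type and nullity $n\ge1$. Choose $(e,\theta)$ as above, and let $\ell\in\mathbb C$. There are data $V,G,\mathfrak p,\sigma$ and a subspace $\mathcal N\subset V$, as in the table, with the two properties below.*

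| Case | $\Lambda/\Gamma$ | $\tau$ | $G$ | $\mathfrak p$ | $\sigma$ | $\dim\mathcal N$ |
|---|---|---|---|---|---|---|
| I | infinite | arbitrary | finitely generated | $S$ | a lift of $\tau$ | $0$ |
| II | finite | cohomologous to a multiple of $\tau_{\rm st}$ | $\mu_T$ | $\mathbb C\theta$ | $0$ | $0$ |
| III | finite | arbitrary | $\mu_T$ | $\mathfrak t$ | $0$ | $\le 2n-2$ |

1. *The category of restricted $E$-modules of level $\ell$ is isomorphic to the category of $(V,G,\mathfrak p)$-modules on which $o(\mathcal N)=0$. The isomorphism preserves underlying spaces and maps.*
2. *Suppose that $\ell_\alpha=2\ell/(\alpha|\alpha)$ is a nonnegative integer for every nonisotropic root $\alpha$. Then there is a $(G,\mathfrak p)$-stable ideal $J\subset V$ such that the integrable modules correspond exactly to the modules that factor through $V/J$. For other $\ell$ there is no nonzero integrable restricted module.*

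Here $\mu_T$ is the group of $T$-th roots of unity. If $\tau=0$, then case I or II applies, with $\sigma=0$ and $\mathcal N=0$. For $n=2$ these are the cases treated in [CTY], and $\rho$ supplies their operators $d$ and $p$.

For the next theorem, let $\Lambda/\Gamma$ be finite. For $b\in\Gamma'$, a *section of row $b$* is a family
$$X[k]=t^{b+ke}v(k)\in S'\qquad(k\in\mathbb Z)$$
with $v$ polynomial. In particular $v(0)=0$ when $b=0$. Call $c$ *local* if $c(X[k],Y[l],Z[-k-l])$ is a polynomial in $(k,l)$ for all sections $X,Y,Z$.

**Theorem B.** *If $\Lambda/\Gamma$ is finite, every affine cocycle is cohomologous to a local one.*

Now let $n=2$ and $\Gamma=\mathbb Z^2$, and write $|a,b|$ for the determinant. For $a\neq0$ put $d_a=t^a|a,\cdot|$, and define $k_a\in K_a$ by $\langle k_a,d_{-a}\rangle=1$. Set $d_a=k_a=0$ for $a=0$.

**Theorem C.** *In this case every affine cocycle is cohomologous to exactly one of*
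$$\tau_{\kappa,\beta}(d_a,d_b)=\big(\kappa|a,b|^3+\beta|a,b|\big)k_{a+b},\qquad(\kappa,\beta)\in\mathbb C^2 .$$

The family conjectured in [CTY] to be exhaustive is the line $\beta=0$.

**Corollary D.** *For $L=\mathfrak e_8\otimes\mathbb C[t_0^{\pm1},t_1^{\pm1}]$ and $\beta\ne0$, the EALA with cocycle $\tau_{\kappa,\beta}$ is not isomorphic, as an EALA, to any algebra in the conjectural list of [CTY].*

We do not classify the affine cocycles for $n\ge3$, and we do not determine when $V/J$ is nonzero.

## 3. Locality of affine cocycles

For $n=1$ we have $S'=0$, so assume $n\ge2$. In the spirit of the Hochschild–Serre spectral sequence, we work relative to an abelian subalgebra. All brackets in this section are taken in $S$.

Substituting $l=p-k$ and expanding in $k$ shows that, for sections $X,Y$,
$$[X[k],Y[l]]=\sum_i k^iZ_i[k+l]\tag{5}$$
for finitely many sections $Z_i$.

Let $u_1,\dots,u_{n-1},w$ be the basis of $\mathfrak t$ dual to a basis of $\Gamma'$ followed by $e$. The sections of row $0$ have the $\mathbb C[k]$-basis
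$$U_i[k]=k\,t^{ke}u_i .$$
Their values span an abelian subalgebra $A$. Let $M$ be the span of the nonzero rows, so that $S'=A\oplus M$.

Choose $u_0\in\mathfrak t$ with $u_0(e)=0$ and $u_0(b)\ne0$ for all nonzero $b\in\Gamma'$. Put $\alpha_k=t^{ke}u_0$ for $k\neq0$. For $b\ne0$, the sections of row $b$ have a $\mathbb C[m]$-basis of *flat* sections
$$X[m]=t^{b+me}\Big(v-\frac{v(b+me)}{u_0(b)}u_0\Big),$$
where $v$ runs over a basis of $\mathfrak t/\mathbb Cu_0$. Direct calculation gives
$$[\alpha_k,X[m]]=u_0(b)\,X[m+k].$$

**Step 1: we may assume $c(\alpha_1,M,M)=0$.** Choose one $b$ from each pair $\pm b\ne0$, and put $j=u_0(b)$. Let $X,Y$ be flat basis sections of rows $b,-b$. If $f$ vanishes on $A\times A$ and $F(m)=f(X[m],Y[-m])$, then
$$\delta f(\alpha_1,X[m],Y[-m-1])=j\,(F(m+1)-F(m)).$$
The functions $F$ can be prescribed freely. Solving these difference equations gives the normalization.

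**Step 2: for fixed $x\in S_{ke}$ with $k\neq0$, the function $H(m)=c(x,X[m],Y[-m-k])$ is a polynomial.** Apply (2) to $(\alpha_1;x,X[m],Y[-m-k-1])$. By Step 1,
$$j\,(H(m+1)-H(m))=c\big(\alpha_1,[X[m],Y[-m-k-1]],x\big).$$
The right side is a polynomial in $m$ by (5).

**Step 3: $c$ is local on triples of nonzero rows.** Let $X_1,X_2,X_3$ be flat sections of nonzero rows $b_1,b_2,b_3$ with sum zero. Put $j_i=u_0(b_i)$ and
$$\Psi(m_1,m_2)=c(X_1[m_1],X_2[m_2],X_3[-m_1-m_2]).$$
Let $T_i$ be the shift $m_i\mapsto m_i+1$, and let $\Delta_i=T_i-1$. With $y_i=X_i[m_i]$ and $m_3=-m_1-m_2-k$, identity (2) reads
$$(j_1T_1^k+j_2T_2^k+j_3)\Psi=\sum_{\rm cyc}c(\alpha_k,[y_1,y_2],y_3).\tag{6}$$

For fixed $k$ the right side is a polynomial, by (5) and Step 2. Taking $k=1,2$ shows that the operators $j_1\Delta_1+j_2\Delta_2$ and $j_1\Delta_1^2+j_2\Delta_2^2$ send $\Psi$ to polynomials.

Modulo the first operator, the second equals $j_1(j_1+j_2)j_2^{-1}\Delta_1^2$, and this coefficient is nonzero. So the ideal they generate contains $\Delta_1^2$, $\Delta_1\Delta_2$ and $\Delta_2^2$. All second differences of $\Psi$ are therefore polynomials, and hence so is $\Psi$.

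For the rest of this section assume $n\ge3$. The case $n=2$ is completed in §4. Write $\equiv$ for equality modulo polynomial functions.

**Step 4: rows $(0,b',-b')$.** Since $\Gamma'$ has rank at least 2, each $u_i$ vanishes on infinitely many nonzero $b\in\Gamma'$. For such a $b$, put
$$x=t^{-b}w,\qquad X[k]=t^{b+ke}u_i,\qquad\text{so that}\quad[x,X[k]]=U_i[k].$$

Let $Y,Z$ be sections of rows $b',-b'$, where $b'\ne0,\pm b$. Apply (2) to $(x;X[k],Y[l],Z[-k-l])$. Four of the six terms are polynomials by Step 3. The other two give
$$c(U_i[k],Y[l],Z[-k-l])\equiv-c\big(x,X[k],[Y[l],Z[-k-l]]\big).\tag{7}$$

Fix one choice $b=b_i$ for each $i$. Define a degree zero bilinear form $B$ on $A$ by $B(U_i[k],y)=-c(x,X[k],y)$. Both sides vanish for $k=0$, because $A$ has no component of degree zero. Write $B=B^++B^-$ as the sum of its symmetric and alternating parts, and extend $B^-$ by zero on $M$.

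The coboundary $\delta B^-$ vanishes on triples of nonzero rows, and $\delta B^-(U,Y,Z)=-B^-(U,[Y,Z])$ for $U\in A$. Replace $c$ by $c+\delta B^-$. The conclusion of Step 3 and formula (7) remain valid. For $b'$ outside $\Sigma=\{0,\pm b_1,\dots,\pm b_{n-1}\}$ we now have
$$c(U_i[k],Y[l],Z[-k-l])\equiv B^+\big(U_i[k],[Y[l],Z[-k-l]]\big).\tag{8}$$

Given $i,i'$, choose corresponding pairs $(x,X)$ and $(x',X')$ with $b,b'\notin\Sigma$ and $b'\ne\pm b$. Formula (7) at $l=0$ gives
$$c(U_i[k],x',X'[-k])+c(U_{i'}[-k],x,X[k])\equiv0 .$$
By (8), both terms are congruent to $B^+(U_i[k],U_{i'}[-k])$. So this function of $k$ is a polynomial.

Now (5) and (8) give locality on rows $(0,b',-b')$ for $b'\notin\Sigma$. For nonzero $b'\in\Sigma$, use (7) with $b\notin\Sigma$. Its right side is a polynomial by the case just proved.

**Step 5: rows $(0,0,0)$.** Let $U,U'$ be sections of row $0$, and apply (2) to $(x;X[k],U[l],U'[-k-l])$. This expresses $c(U_i[k],U[l],U'[-k-l])$ through values on rows $(0,b,-b)$. These are polynomials by Step 4.

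This proves Theorem B for $n\ge3$. ∎

## 4. Nullity two

### Proof of Theorem C

In $S$ we have $[d_a,d_b]=|a,b|d_{a+b}$. For $p=1,3$ put $c_p(d_a,d_b,d_{-a-b})=|a,b|^p$.

The form $c_3$ corresponds to $-\tau_{\rm st}$. The form $c_1$ is the Cartan 3-cocycle of the invariant form $(d_a,d_b)=\delta_{a+b,0}$ on $S'$. The coboundaries are the functions
$$|a,b|\,(F(a)+F(b)-F(a+b)),\qquad F\text{ odd}.\tag{9}$$
These are odd under $(a,b)\mapsto(-a,-b)$, whereas $c_1$ and $c_3$ are even. So $c_1,c_3$ are independent modulo coboundaries. It remains to show that they span.

Use coordinates $(m,j)$ with $e=(1,0)$, and take $u_0=|e,\cdot|$. Then $\alpha_k=d_{(k,0)}/k$, and $m\mapsto d_{(m,j)}$ is flat. Normalize $c$ as in Step 1. For nonzero $j,k,l$ put
$$H_j(k,m)=c(\alpha_k,d_{(m,j)},d_{(-m-k,-j)}),\qquad z(k,l)=c(d_{(k,0)},d_{(l,0)},d_{(-k-l,0)}).$$

**(a) The cocycle vanishes on collinear triples.** Identity (2) for $(\alpha_l;\alpha_k,d_{(m,j)},d_{(-m-k-l,-j)})$ is
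$$H_j(k,m+l)-H_j(k,m)-H_j(l,m+k)+H_j(l,m)=\frac{k+l}{kl}z(k,l).\tag{10}$$
Taking $l=1$ gives
$$H_j(k,m)=r(k)m+js_j(k),\qquad r(k)=\frac{k+1}{k}z(k,1),$$
for some functions $s_j$ with $s_j(1)=0$. We have $r(-1)=0$, and $r(1)=r(-2)=0$ because $c$ is alternating. The relation $H_j(k,m)=-H_{-j}(k,-m-k)$ gives
$$k\,r(k)=j\,(s_j(k)-s_{-j}(k)).\tag{11}$$

In (6), put $\omega=m_1j_2-m_2j_1$. The three determinants on the right are $\omega$, $\omega+kj_2$ and $\omega-kj_1$. The terms containing $r(k)$ cancel, leaving
$$(j_1T_1^k+j_2T_2^k+j_3)\Psi=-\omega\sum_{i=1}^3 j_is_{j_i}(k)-kj_1j_2\big(s_{j_1}(k)-s_{j_2}(k)\big).\tag{12}$$

By Step 3, $\Psi$ is a polynomial. So the left side equals $\sum_{p\ge1}k^p\nabla_p\Psi/p!$, where $\nabla_p=j_1\partial_1^p+j_2\partial_2^p$. Hence every $\nabla_p\Psi$ lies in the span of $1$ and $\omega$. Since $\nabla_1\omega=0$, the case $p=1$ gives
$$\Psi=\frac{m_1}{j_1}(p_0+p_1\omega)+\Phi(\omega)$$
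for constants $p_0,p_1$ and a polynomial $\Phi$. Then
$$\nabla_2\Psi=2p_1j_2+j_1j_2(j_1+j_2)\Phi''(\omega).\tag{13}$$
So $\Phi$ has degree at most 3. Call its cubic coefficient $\gamma$.

Evaluate (12) at $m_1=m_2=0$. This shows that $s_{j_1}-s_{j_2}$ agrees, for $k\neq0$, with a polynomial of degree at most 2. Its quadratic coefficient is $\gamma(j_1^2-j_2^2)$, and its constant term is $-p_0/(j_1j_2)$.

Comparing both $s_j$ and $s_{-j}$ with $s_{2j}$, we see from (11) that $kr(k)$ is a polynomial of degree at most 2. It has three zeros, so $r=0$. Therefore $s_j=s_{-j}$, and $z=0$ by (10).

Coboundaries vanish on collinear triples, and $e$ could have been any primitive vector. So $c$ vanishes on all collinear triples.

**(b) Removing $c_3$.** By (a), $\Psi$ vanishes at all integer multiples of $(j_1,j_2)$. Thus $p_0=\Phi(0)=0$. Since $s_j(1)=0$, it follows that
$$s_{j_1}(k)-s_{j_2}(k)=\gamma\,(j_1^2-j_2^2)(k^2-k).$$

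The cubic part of $\Psi$ is $\gamma\omega^3$, so $\gamma$ is invariant under cyclic permutations of $(j_1,j_2,j_3)$. Using the triples $(1,j,-j-1)$ for $j\ge2$, induction gives a single constant $\kappa$ with
$$s_j(k)-s_1(k)=\kappa(j^2-1)(k^2-k)\qquad\text{for all }j\ne0.$$

The cocycle $c_3$ has $H_j=k^2j^3$. After the normalization of Step 1 it has $s_j=j^2(k^2-k)$. Subtracting $\kappa$ times this normalized cocycle, we may assume that $s_j=s$ is independent of $j$.

The right side of (12) now vanishes. Hence $p_1=0$, and $\Phi''=0$ by (13). So $\Psi$ is a multiple of $\omega$.

**(c) Removing $c_1$.** For nonparallel $a,b$ write $c(d_a,d_b,d_{-a-b})=|a,b|g(a,b)$. We have shown the following.

- If one of $a,b,-a-b$ equals $(k,0)$, then $g(a,b)=s(k)$.
- Otherwise $g(a,b)=\varphi(i,j)$ depends only on the rows $i,j$ of $a,b$.

The function $\varphi$ is symmetric in $i,j,-i-j$. Extend it by zero when one of these is zero.

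Take nonzero $j_1,\dots,j_4$ with sum zero, and $k\ne0$. Apply (2) to the basis vectors of degrees
$$a_1=(0,j_1),\quad a_2=(0,j_2),\quad a_3=(k,j_3),\quad a_4=(-k,j_4).$$
One term has a zero bracket, and another vanishes by (a). Dividing the rest by $k^2j_1j_2$ gives
$$g(a_1,a_3)+g(a_2,a_4)=g(a_1,a_4)+g(a_2,a_3).\tag{14}$$

For rows $(1,2,-1,-2)$ this says that $s(k)+s(-k)$ is constant. Subtract a multiple of $c_1$ to make $s$ odd. Then subtract a coboundary (9), with $F$ supported on row $0$, to make $s=0$. Now (14) becomes
$$\varphi(j_1,j_3)+\varphi(j_1+j_3,j_2)=\varphi(j_1,j_3+j_2)+\varphi(j_3,j_2).$$
This identity also holds trivially if one of $j_1,\dots,j_4$ is zero.

So $\varphi$ is a 2-cocycle of the group $\mathbb Z$. Since $H^2(\mathbb Z,\mathbb C)=0$, we have $\varphi(i,j)=F(i)+F(j)-F(i+j)$ for some $F$. The relations $\varphi(i,0)=\varphi(i,-i)=0$ make $F$ odd. Hence $c$ is a coboundary (9). ∎

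For $n=2$, the sections of row $b$ are the polynomial multiples of $d_{b+ke}$, also when $b=0$. So $c_1$ and $c_3$ are local. This completes the proof of Theorem B.

### Proof of Corollary D

The absolute type of the centreless core is an isomorphism invariant [ABP], and $E_8^{(1)}$ has no nontrivial diagram automorphism. So the only candidates in the list of [CTY] have the same $L$ and a cocycle $\tau_{\kappa',0}$.

Let $\Theta$ be an isomorphism onto such a candidate that preserves Cartan subalgebras. It sends the simple roots of $\mathfrak e_8$ to roots $\eta_i+\lambda_i$, where the $\eta_i$ form a base of $E_8$ and $\lambda_i\in\Lambda$.

The Weyl group is realized by automorphisms. It contains the translations $\eta\mapsto\eta+\langle\eta,\zeta^\vee\rangle\lambda$ for $\zeta\in E_8$ and $\lambda\in\Lambda$. Since $E_8$ is unimodular, we may assume that all $\lambda_i$ are zero. Then $\Theta$ preserves $\mathfrak e_8$, its centralizer $K\oplus S$, and the intersection $K$ of this centralizer with the core.

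Put $g=\kappa|a,b|^2+\beta$ and $g'=\kappa'|a,b|^2$. In the source,
$$[d_a,d_b]=|a,b|(d_{a+b}+g\,k_{a+b}),\qquad[d_a,k_b]=|a,b|k_{a+b}+\delta_{a+b,0}\,a .$$
The same holds in the target with $g'$. These relations are preserved by the natural action of $h\in GL_2(\mathbb Z)$, which sends $d_a$ to $(\det h)d_{ha}$ and $k_a$ to $(\det h)k_{ha}$. So we may assume that $\Theta$ preserves degrees:
$$\Theta(d_a)=\epsilon_a(d_a+F(a)k_a),\qquad\Theta(k_a)=\epsilon_a\nu_ak_a .$$

For nonparallel $a,b$, the relations give $\epsilon_a\epsilon_b=\epsilon_{a+b}$ and $\nu_b=\nu_{a+b}$. Hence $\nu_a=\nu\ne0$ is constant, and
$$\nu g-g'=F(a)+F(b)-F(a+b).$$
The relation $[d_a,d_{-a}]=0$ makes $F$ odd. The left side is even, so $\nu g=g'$. This forces $\beta=0$. ∎

## 5. From fields to vertex algebras

This section adapts the formalism of [K] and [CLTW1, CLTW2].

Grade $E$ by $\theta$. Suppose that $E=\mathfrak g\oplus\mathfrak p$ as a vector space, where:

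- $\mathfrak g=\bigoplus_m\mathfrak g_m$ is an ideal containing the core;
- $\mathfrak p$ is a subalgebra of $S$ of $\theta$-degree zero;
- $\tau(\mathfrak p,\mathfrak p)$ centralizes $\mathfrak g$.

A *field* is a sequence $a=(a[m])_{m\in\mathbb Z}$ with $a[m]\in\mathfrak g_m$. We write $a(z)=\sum a[m]z^{-m}$. For $G\subset\mathbb C^*$, the ring $R=\mathbb C[\partial]\otimes\mathbb C[G]$ acts on fields by
$$(\partial a)[m]=-m\,a[m],\qquad(ga)[m]=g^{-m}a[m].$$
The Lie algebra $\mathfrak p$ acts on fields mode by mode, commuting with $R$.

Call an $R$-module $C$ of fields *closed* if, for all $a,b\in C$, there is a finite expansion
$$[a[m],b[p-m]]=\sum_{g\in G,\ j\ge0}g^m\frac{m^j}{j!}\,c_{g,j}[p]\qquad(m,p\in\mathbb Z)\tag{15}$$
with all $c_{g,j}\in C$. The functions $g^mm^j$ are linearly independent, so the $c_{g,j}$ are unique. Put $a_{(j)}b=c_{1,j}$. Then $c_{g,j}=(ga)_{(j)}b$.

These products make $C$ a Lie conformal algebra. Sesquilinearity follows from the definition of $\partial$. Skew-symmetry and the Jacobi identity follow by expanding the corresponding identities for modes with (15), and keeping the terms that are purely polynomial in the mode indices. Uniqueness in (15) also shows that $G$ acts by automorphisms, and that $\mathfrak p$ acts by derivations if it preserves $C$.

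Let $I_m\subset R$ be the ideal generated by $\partial+m$ and all $g-g^{-m}$; here the first $g$ is a group element and $g^{-m}$ is a scalar. Put
$$\overline C=\bigoplus_m C/I_mC,$$
and write $a\langle m\rangle$ for the class of $a$ in the $m$-th summand. We use two known results.

**Fact 1** ([CLTW1, Theorem 5.12]; see [CTY, §2.2]). *Let $G\subset\mathbb C^*$ act by automorphisms on a Lie conformal algebra $C$. Suppose that, for each $a,b\in C$, only finitely many products $(ga)_{(j)}b$ are nonzero. Then (15), with $c_{g,j}=(ga)_{(j)}b$ and modes $a\langle m\rangle$, makes $\overline C$ a Lie algebra. The equivariant φ-coordinated quasi modules of the enveloping vertex algebra $V_C$ are exactly the $\overline C$-modules $W$ on which each series $\sum a\langle m\rangle z^{-m}$ lies in $\mathrm{Hom}(W,W((z)))$. This series is $Y_W(a,z)$.*

**Fact 2** ([L1, §5.2], [DLM, §3]). *A nonzero restricted module of level $l$ for affine $\mathfrak{sl}_2$ is integrable if and only if $l\in\mathbb Z_{\ge0}$ and the $(l+1)$-st powers of both root currents vanish on it.*

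By construction, $\pi:\overline C\to\mathfrak g$, $a\langle m\rangle\mapsto a[m]$, is a homomorphism of Lie algebras.

Next we attach a field to each nonisotropic root $\alpha$. Choose an $\mathfrak{sl}_2$-triple with $x\in E_\alpha$ and $y\in E_{-\alpha}$, so that $(x|y)=2/(\alpha|\alpha)$.

- If $\Lambda/\Gamma$ is finite, put $x_k=t^{ke}x$ and $y_k=t^{ke}y$.
- Otherwise, take $x=E_{ij}t^\lambda$, and put $x_k=E_{ij}t^\lambda(t^e)^k$ and $y_k=E_{ji}(t^e)^k(t^\lambda)^{-1}$.

Put $h_k=[x_0,y_k]$. In both cases (1) gives $[x_k,x_l]=[y_k,y_l]=0$ and
$$[x_k,y_l]=h_{k+l}+k\delta_{k+l,0}(x|y)e,\qquad[h_k,x_l]=2x_{k+l},\qquad[h_k,y_l]=-2y_{k+l}.$$
So these elements generate an affine $\mathfrak{sl}_2$, which has level $\ell_\alpha$ on an $E$-module of level $\ell$.

Let $\mathbf x_\alpha$ be the field whose nonzero modes are the $x_k$. Let $\mathbf e$ be the constant field $(\delta_{m,0}e)_m$.

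**Proposition 1.** *Let $C$ be a closed, $\mathfrak p$-stable $R$-module of fields containing $\mathbf e$ and all $\mathbf x_\alpha$. Let $\mathcal N\subset C$ be a subspace. Assume:*

*(i) $\pi$ is surjective, with kernel $\mathcal N\langle0\rangle$.*

*(ii) The modes of each field of $C$ lie in root spaces along finitely many lines $\alpha+\mathbb Ze$. For each root $\alpha$, the modes of finitely many fields of $C$ span $E_{\alpha+ke}$ for all large $k$.*

*Then both assertions of Theorem A hold for $V=V_C/(\mathbf e-\ell\mathbf 1)$ and the image of $\mathcal N$ in $V$.*

*Proof.* The actions of $G$ and $\mathfrak p$ extend to $V_C$. They descend to $V$, because $G$ fixes $\mathbf e$ and $\mathfrak p$ kills it. Define $\sigma$ by composing $\tau$ with a linear section of the surjection $C\to\mathfrak g_0$, $a\mapsto a[0]$.

By (3), the kernel of any $Y_W$ is an ideal. So Fact 1 and (i) identify the equivariant $V$-modules satisfying $o(\mathcal N)=0$ with the $\mathfrak g$-modules of level $\ell$ on which $a(z)w\in W((z))$ for all $a\in C$ and $w\in W$. By (ii), this last condition is restrictedness.

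Extending the action from $\mathfrak g$ to $E$ amounts to giving $\rho$ that satisfies (4) for $v\in C$. Suppose the first identity in (4) holds for $u$ and $v$. Choose one polynomial $f$ that works in (3) for $(u,v)$, $(Xu,v)$ and $(u,Xv)$. Applying $\mathrm{ad}\,\rho(X)$ to (3) shows that the identity holds for every $u_{(j)}v$, $j\in\mathbb Z$. Since $C$ generates $V$, it holds on all of $V$.

Likewise, by (3), a linear map intertwining the fields of $C$ intertwines all vertex operators. This proves assertion 1.

For assertion 2, note that the modes of $\mathbf x_\alpha$ commute. Induction using (3) therefore gives
$$Y_W\big(((\mathbf x_\alpha)_{(-1)})^p\mathbf 1,z\big)=\mathbf x_\alpha(z)^p .$$
By Fact 2, a nonzero restricted module $W$ is integrable exactly when all $\ell_\alpha$ lie in $\mathbb Z_{\ge0}$ and $Y_W$ kills all the vectors $((\mathbf x_\alpha)_{(-1)})^{\ell_\alpha+1}\mathbf 1$.

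Let $J$ be the smallest $(G,\mathfrak p)$-stable ideal containing these vectors. The ideal $\ker Y_W$ is $(G,\mathfrak p)$-stable, so integrability is equivalent to $J\subset\ker Y_W$. ∎

## 6. Proof of Theorem A when Λ/Γ is finite

Take $G=\mu_T$. Consider the following fields, where $b\in\Gamma'$ and $P,\xi,v$ are polynomials in $k$.

- **L-fields** have modes $P(k)t^{ke}x$ in degrees $\theta(\lambda)+kT$, where $x\in L^\lambda$.
- **K-fields** have modes $t^{b+ke}\xi(k)$ in degrees $kT$.
- **S-fields** have modes $t^{b+ke}v(k)$ in degrees $kT$, where $v(k)(b+ke)=0$.

All other modes are zero.

Each of these fields is supported on one residue class modulo $T$. The indicator function of such a class is a linear combination of the functions $g^m$ with $g\in G$. So to prove (15), it suffices to write the bracket of the $k$-th and $l$-th modes as a polynomial in $k$ whose coefficients are $(k+l)$-th modes of fields in $C$.

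The space $C/I_mC$ is computed by taking the fields supported on the class of $m$, and specializing that $\mathbb C[k]$-module at the corresponding value of $k$.

### Case II

We may assume that $\tau$ is a multiple of $\tau_{\rm st}$. Put $e^\perp=\{u\in\mathfrak t:u(e)=0\}$, and take
$$\mathfrak g=L\oplus K\oplus S'\oplus e^\perp,\qquad\mathfrak p=\mathbb C\theta .$$
Let $C$ be the span of all the fields above. Formulas (1) and $\tau_{\rm st}$ are polynomial in the degrees, so expanding as in (5) shows that $C$ is closed.

The space $C$ is the direct sum of the following $\mathbb C[k]$-modules.

- The L-fields form a free module on a homogeneous $\mathbb C[t^{\pm e}]$-basis of $L$.
- The K-fields of row $b$ form $\Lambda_{\mathbb C}[k]/\mathbb C[k](b+ke)$. This holds also for $b=0$.
- The S-fields of row $b\ne0$ form the kernel of the split surjection $\mathfrak t[k]\to\mathbb C[k]$, $v\mapsto v(b+ke)$.
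- The S-fields of row $0$ form $e^\perp[k]$.

In each case, specializing $k$ gives exactly the corresponding subspace of $\mathfrak g$. So $\pi$ is bijective.

The K-field $t^{ke}e$ is $\mathbf e$, and each $\mathbf x_\alpha$ is an L-field. Condition (ii) is clear from the list, and $\theta$ acts as $-\partial$. So Proposition 1 applies with $\mathcal N=0$.

### Case III

By Theorem B we may assume that $c$ is local. Take
$$\mathfrak g=L\oplus K\oplus S',\qquad\mathfrak p=\mathfrak t .$$
Modify the previous $C$ in two ways. Keep only the S-fields with values in $S'$, that is, the sections. Also adjoin all constant fields $(\delta_{m,0}\xi)_m$ with $\xi\in K_0$; these are central.

To prove that $C$ is closed, it remains to examine $\tau(X[k],Y[p-k])$ for sections $X,Y$. Let $b$ be the sum of their rows.

*Suppose $b\neq0$.* Write the value uniquely as $t^{b+pe}\xi(k,p)$ with $u_0(\xi)=0$. Its pairing with the flat section of row $-b$ attached to $v$ is $v(\xi(k,p))$. By locality, $\xi$ is a polynomial.

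*Suppose $b=0$.* For $p\neq0$, write the value as $t^{pe}\xi(k,p)$ with $\xi\in\Gamma'_{\mathbb C}$. Then
$$-p\,u_i(\xi(k,p))=c(X[k],Y[p-k],U_i[-p]).$$
The right side is a polynomial that vanishes at $p=0$, so $\xi$ extends to a polynomial. At $p=0$ the value of $\tau$ is zero, because it pairs trivially with $S_0$. Hence for all $p$,
$$\tau(X[k],Y[p-k])=t^{pe}\xi(k,p)-\delta_{p,0}\,\xi(k,0).$$

In both cases the coefficients of the powers of $k$ are fields in $C$. So $C$ is closed. It is $\mathfrak t$-stable, because $\mathfrak t$ multiplies modes by polynomials in $k$ of degree at most one. Condition (ii) holds as before.

Only row $0$ has changed. Its S-part is now $k\,e^\perp[k]$, and its K-part is $\Gamma'_{\mathbb C}[k]\oplus K_0$, where $k$ acts by zero on $K_0$. So $\pi$ is surjective, and it is injective outside degree zero. Its kernel is $\mathcal N\langle0\rangle$, where $\mathcal N$ is spanned by the fields with modes
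$$k\,t^{ke}u\quad(u\in e^\perp),\qquad(1-\delta_{k,0})\,t^{ke}\xi\quad(\xi\in\Gamma'_{\mathbb C}).$$
This space has dimension $2n-2$, and Proposition 1 applies. ∎

The operators $o(\mathcal N)$ are central on every $(V,G,\mathfrak p)$-module. Indeed, let $a\in\mathcal N$ and $b\in C$. Since $a[0]=0$, equation (15) at $m=0$ gives $\sum_g c_{g,0}=0$, so $a\langle0\rangle$ is central in $\overline C$. It also commutes with $\rho(\mathfrak t)$, because $\mathfrak t$ acts on $a$ by multiples of $\partial$. So the condition $o(\mathcal N)=0$ is of the same kind as fixing the level.

## 7. Proof of Theorem A when Λ/Γ is infinite

Here $L=\mathfrak{sl}_N(Q)$. Put $\Lambda'=\ker\theta\supset\Gamma$ and $t_0=t^e$. Define a character $q$ of $\Lambda'$ by
$$t_0t^\lambda t_0^{-1}=q(\lambda)t^\lambda,$$
and let $G=q(\Lambda')$. If $G$ were finite, a positive power of $t_0$ would be central, contradicting $\theta(\Gamma)=0$. So the finitely generated group $G$ has an element of infinite order.

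Take $\mathfrak g=L\oplus K$ and $\mathfrak p=S$. Both $K$ and $S$ have $\theta$-degree zero.

**The fields.** For $X=E_{ij}t^\lambda$ with $\lambda\in\Lambda'$, allowing $i=j$, put $X^\natural=(Xt_0^m)_m$. Let $\mathcal F$ be the space of fields of $\mathfrak g$ whose $L$-component is an $R$-linear combination of the $X^\natural$.

Extend the first formula of (1) to $\mathfrak{gl}_N(Q)$. For $Y=E_{i'j'}t^\mu$ and $a=\lambda+\mu$, it gives
$$[Xt_0^m,Yt_0^{p-m}]=\big(q(\mu)^mXY-q(\lambda)^{p-m}YX\big)t_0^p+\delta_{p,0}\,q(\mu)^m(t^{-a}X|Y)\,t^a(\lambda+me).\tag{16}$$
The last term is absent if $a\notin\Gamma$. Thus brackets of fields in $\mathcal F$ have the form (15). The coefficient fields take values in $\mathfrak g$, by linear independence of the functions $g^mm^j$. So $\mathcal F$ is closed.

Let $C\subset\mathcal F$ be the smallest closed submodule containing the *root fields* $(E_{ij}t^\lambda)^\natural$, where $i\ne j$ and $\lambda\in\Lambda'$. Each $\mathbf x_\alpha$ is a multiple of a root field. Formula (16) for $E_{12},E_{21}$ shows that $\mathbf e\in C$.

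By (1), $S$ maps each root field to an $R$-multiple of a root field. It also preserves $\mathcal F$ and acts on it by derivations. Hence $S$ preserves $C$.

**The map $\pi$ is an isomorphism.** It is surjective, because the nonisotropic root vectors generate the core.

Both $C$ and $\overline C$ are graded by the root lattice of $\mathfrak{sl}_N(\mathbb C)$. The components of $C$ of nonzero weight are spanned over $R$ by the root fields, because this is true in $\mathcal F$. The modes of the root fields are linearly independent in $\mathfrak g$. So $\pi$ is injective on every nonzero weight space.

The modes of the root fields generate $\overline C$. To see this, consider the fields $a\in C$ such that every $a\langle m\rangle$ lies in the subalgebra they generate. These fields form an $R$-submodule containing the root fields. It is closed, by (15) in $\overline C$ and linear independence of the $g^mm^j$. So it equals $C$.

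Now $\ker\pi$ is an ideal contained in weight zero. It therefore commutes with these generators, and so is central. Moreover, each generator is a multiple of its bracket with a weight zero lift of a suitable diagonal matrix, as one checks by applying $\pi$. So $\overline C$ is perfect.

Thus $\overline C$ is a perfect central extension of the core. The core is centrally closed, so $\pi$ is an isomorphism.

**Condition (ii).** Its first part holds for all of $\mathcal F$. The root fields span the root spaces along nonisotropic lines. For $\lambda\in\Lambda'$ and $m\ne0$, we have
$$E_{\lambda+me}=\bigoplus_i\mathbb C\,E_{ii}t^\lambda t_0^m .$$

By (15) at $m=0$, the space $C$ is stable under brackets with zero modes of its fields. Choose $\mu\in\Lambda'$ with $q(\mu)$ of infinite order. Bracket $E_{ij}$ with $(E_{ji}t^\lambda)^\natural$, and bracket $E_{12}t^\mu$ with $(E_{21}(t^\mu)^{-1}t^\lambda)^\natural$. This gives fields in $C$ whose modes for $m\neq0$ are
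$$(E_{ii}-E_{jj})t^\lambda t_0^m,\qquad\big(E_{11}-\gamma\,q(\mu)^mE_{22}\big)t^\lambda t_0^m,$$
where $\gamma\ne0$ is a constant. They span $E_{\lambda+me}$ unless $\gamma q(\mu)^m=1$, which happens for at most one $m$.

So Proposition 1 applies with $\mathcal N=0$. This completes the proof of Theorem A. ∎
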